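\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\GF}[1]{\langle #1\rangle}
\newcommand{\cond}{\langle\bar\psi\psi\rangle_0}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title{Form factors in the radiative pion decay\\
from the complete large-$N_C$ spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the form factors of the radiative pion decay in the chiral and
large-$N_C$ limits without cutting the meson spectrum. We assume the Adler and
Adler--Weisberger sum rules and once-subtracted dispersion relations. We show
that the pion-pole residues of $\GF{VVP}$, of $\GF{AAP}$ and of a projection of
$\GF{VAP}$ are then scalar products of the same two sequences of amplitudes.
This ties the axial-vector sector to the chiral anomaly. The second axial form
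factor obeys $R\ge 2F_V(0)$, which is equivalent to $L_9\ge N_C/(48\pi^2)$ and to
$\langle r_\pi^2\rangle\ge N_C/(4\pi^2F^2)$. The inequality extends to all
spacelike momenta, and QCD saturates it asymptotically. We also derive the
vanishing of $F_V(q^2)$ and $F_A(q^2)$ at large spacelike $q^2$, and we bound the
error made when only a finite number of resonances is kept in either of them.
\end{abstract}

\section{Introduction}

The structure-dependent amplitude of $\pi\to e\nu_e\gamma$ contains a vector form
factor $F_V$ and an axial-vector form factor $F_A$. A second axial form factor,
$R$, appears when the photon is virtual. Chiral Perturbation Theory ($\chi$PT)
fixes $F_V(0)$ through the anomaly, and expresses $F_A(0)$ and $R$ through the
couplings $L_9+L_{10}$ and $L_9$ \cite{GL}. The slopes involve further couplings
\cite{twoloop}. Chiral symmetry does not relate these couplings to the anomaly.

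Mateu and Portol\'es \cite{MP} obtained $F_V(q^2)$ and $F_A(q^2)$ from rational
approximations to the Green functions $\GF{VVP}$ and $\GF{VAP}$, following
Refs.~\cite{Moussallam,KN,CEEPP}. They kept two vector multiplets in $F_V$ and
one axial-vector multiplet in $F_A$, matched the Operator Product Expansion
(OPE), and required the form factors to vanish at large $q^2$. For the
axial-vector slope they found $\lambda_A=0.0197(19)$, far above the estimates of
Ref.~\cite{twoloop}. Large-$N_C$ QCD \cite{largeN}, however, has infinitely many
mesons, and the method gives no bound on the effect of those left out. It also
treats the two Green functions separately.

Later work has enlarged the rational {\em ans\"atze} \cite{KKN} and applied
light-cone sum rules \cite{BM}. The vector slope is now well known from
dispersion relations \cite{disp}. Both form factors have been computed on the
lattice \cite{Rome,RBC}; the parameters of Ref.~\cite{Rome} correspond to
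$\lambda_A=-0.03(5)$. The closest results that hold for the complete spectrum come
from the large-$N_C$ bootstrap. There the anomaly has been bounded with
pion--photon amplitudes \cite{AR}, in particular in terms of pion
polarizabilities \cite{MPS}, and with multi-pion amplitudes \cite{multi}. The pion
charge radius has been bounded numerically, with no reference to the anomaly, in
terms of the mass gap and of the scale where perturbation theory sets in
\cite{AKR}.

In this article we keep all mesons, of every spin. Our main result is the
representation in Eq.~(\ref{eq:main}). It implies
\begin{equation}\label{eq:intro}
R\;\ge\;2\,F_V(0)\,,\qquad\mbox{that is}\qquad
L_9\;\ge\;\frac{N_C}{48\pi^2}\,,
\end{equation}
a relation between two measured form factors which contains no resonance mass
and no matching scale. It also yields the high-energy vanishing that was imposed
in Ref.~\cite{MP}, and a bound on the truncation error. To our knowledge the
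representation and the inequality are new.

The tools are old. The matrix form of the Adler--Weisberger sum rules is due to
Weinberg \cite{Weinberg} (see also Ref.~\cite{GH}). We use Adler's neutrino sum
rule \cite{Adler}, whose real-photon limit is that of Cabibbo and Radicati
\cite{CR}. Schwarz inequalities for form factors go back to Okubo \cite{Okubo}
and, for the $\pi^0\gamma\gamma$ vertex, to West \cite{West}. The value that
saturates Eq.~(\ref{eq:intro}) has long been known as a prediction of the
constituent quark loop \cite{quarkloop}.

Section~2 states our conditions and derives the representation. Section~3 applies
it to the form factors, and Section~4 compares the results with data.
Conclusions are given in Section~5. Three appendices supply the technical steps.

\section{Radiative pion decay: Green functions and the meson spectrum}

We work with three massless flavours at leading order in $1/N_C$. Mesons then
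form stable nonets, their couplings obey the Zweig rule, and amplitudes are
meromorphic. Quark charges keep their physical values.

\subsection{Green functions}

Let $t^a=\lambda^a/2$, $V^a_\mu=\bar\psi\gamma_\mu t^a\psi$,
$A^a_\mu=\bar\psi\gamma_\mu\gamma_5t^a\psi$ and $P^a=\bar\psi i\gamma_5t^a\psi$,
with $\langle0|A^a_\mu|\pi^b(r)\rangle=iFr_\mu\delta^{ab}$. We write $J$ for $V$ or
$A$, and $\tilde J$ for the other one. In the conventions of Ref.~\cite{KN}, with
current momenta $p$, $q$ and $r=p+q$,
\begin{align}
(\Pi_{JJP})^{abc}_{\mu\nu}&=d^{abc}\,\varepsilon_{\mu\nu\alpha\beta}\,
 p^\alpha q^\beta\,{\cal H}_J\,,\nonumber\\
(\Pi_{VAP})^{abc}_{\mu\nu}&=f^{abc}\bigg\{\cond\left[
 \frac{(p+2q)_\mu q_\nu}{q^2r^2}-\frac{g_{\mu\nu}}{r^2}\right]
 +\big(q_\mu p_\nu-p\!\cdot\! q\,g_{\mu\nu}\big){\cal F}\label{eq:GF}\\
&\qquad\qquad+\big(p^2q_\mu q_\nu+q^2p_\mu p_\nu-p\!\cdot\! q\,p_\mu q_\nu
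 -p^2q^2g_{\mu\nu}\big){\cal G}\bigg\}\,.\nonumber
\end{align}
Put $x=p^2$ and $y=q^2$. A hat denotes the residue at the pion pole, normalized as
$\hat{\cal F}(x,y)=(F^2/\cond)\lim_{r^2\to0}r^2{\cal F}$. The amplitudes with
transversely polarized currents involve
\begin{equation}\label{eq:Htau}
H_J(x,y)=\tfrac12\,\hat{\cal H}_J\,,\qquad
\tau(x,y)=F^2-\tfrac12(x+y)\,\hat{\cal F}+xy\,\hat{\cal G}\,.
\end{equation}
With $D(x)=\tau(x,x)$ we define
\begin{gather}
E_A(x,y)=\frac{\tau(x,y)-D(x)}{y-x}\,,\qquad
E_V(x,y)=-\,\frac{\tau(y,x)-D(x)}{y-x}\,,\nonumber\\
K(x,y)=-E_A(x,y)-E_V(x,y)=\frac{\tau(x,y)-\tau(y,x)}{x-y}\,.\label{eq:EK}
\end{gather}
For $x,y\le0$ the functions $H_V$, $H_A$ and $K$ are real and symmetric. The form
factors, with $F_V$ and $F_A$ normalized as in Ref.~\cite{MP}, are
\begin{equation}\label{eq:ff}
F_V(q^2)=\frac{\kappa}{3}\,H_V(0,q^2)\,,\qquad
F_A(q^2)=-\kappa\,E_A(0,q^2)\,,\qquad
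R=\frac{\sqrt2}{3}M_\pi F\langle r_\pi^2\rangle=2\kappa L_9\,.
\end{equation}
Here $\kappa=2\sqrt2M_\pi/F$, and $M_\pi$ is only a conventional normalization.
Two limits of these functions are known \cite{KN}.
\begin{itemize}
\item[i)] {\em Low energies.} The anomaly fixes $H_J(0,0)$. Moreover
$\hat{\cal F}\to4(L_9+L_{10})$ and $y\hat{\cal G}\to4L_9$ at the origin. Hence
\begin{equation}\label{eq:low}
H_V(0,0)=\frac{N_C}{16\pi^2}\,,\qquad H_A(0,0)=\frac{N_C}{48\pi^2}\,,\qquad
K(0,0)=4L_9\,.
\end{equation}
\item[ii)] {\em Short distances.} For $x=y=-Q^2\to-\infty$ the OPE of two currents
gives, at leading order,
\begin{equation}\label{eq:ope}
H_V\simeq H_A\simeq\frac{F^2}{2Q^2}\,,\qquad K\simeq\frac{F^2}{Q^2}\,.
\end{equation}
The function $D(x)$ is $x$ times the $\GF{VV-AA}$ correlator (Appendix~B), so $D$
and $D'$ also vanish in this limit.
\end{itemize}

\subsection{Conditions on the complete spectrum}

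Take light-like vectors $n$ and $\bar n$ along the $z$ axis, with
$2n\cdot\bar n=1$, and let $P(x)=\bar n+xn$. Then $P(x)^2=x$, while $P(y)-P(x)$ is
light-like and can be carried by an on-shell pion. Let $\epsilon$ be a circular
polarization orthogonal to $n$ and $\bar n$. Its handedness is chosen in
Appendix~B.

The index $i$ runs over all nonets of spin $s_i\ge1$. The state $|i,b\rangle$, with
flavour $b=0,\dots,8$, has momentum $P(m_i^2)$ and the same angular momentum about
the axis as $\epsilon$. For sequences we write $(u,w)=\sum_iu_i^*w_i$ and
$\|u\|^2=(u,u)$, and we call $\ell^2$ the space of those with finite norm.

The decay constants define two sequences $\bV(x)$ and $\bA(x)$:
\begin{equation}
\langle i,b|\epsilon\cdot J^a|0\rangle=\delta^{ab}F^J_im_i\,,\qquad
\bJ_i(x)=\frac{F^J_im_i}{m_i^2-x}\,.
\end{equation}
We choose phases so that $F_i^J\ge0$. Only $1^{--}$ nonets have $F^V_i\ne0$, and
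only $1^{++}$ nonets have $F^A_i\neq0$. The sequence $\bJ(x)$ is not in $\ell^2$.
Its differences are, because the two-point functions grow only logarithmically:
\begin{equation}\label{eq:log}
\|\bJ(0)-\bJ(-Q^2)\|^2\le\sum_i\frac{(F_i^J)^2\,Q^2}{m_i^2(m_i^2+Q^2)}
={\cal O}(\ln Q^2)\,.
\end{equation}
A current of momentum $P(x)$ turns a pion of momentum $(m_i^2-x)n$ into the meson
$i$. We write this amplitude as
\begin{equation}\label{eq:phipsi}
-iF\,\langle i,b|\epsilon\cdot J^a|\pi^c\rangle=(m_i^2-x)
\left[\,if^{cab}\,\phi_{J,i}(x)+d^{cab}\,\chi_{J,i}(x)\right].
\end{equation}
In place of a cut in the spectrum we make the following three assumptions.
\begin{itemize}
\item[iii)] {\em Adler--Weisberger sum rules.} Define the axial couplings
\begin{equation}\label{eq:Xc}
({\cal X}^c)_{ib,ja}=\langle i,b|n\cdot A^c|j,a\rangle
=if^{cab}X_{ij}+d^{cab}Y_{ij}\,.
\end{equation}
The sum rules state that $[{\cal X}^c,{\cal X}^d]=i\varepsilon^{cde}T^e$ for
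$c,d=1,2,3$, where $T^e$ is the isospin matrix. Weinberg \cite{Weinberg} derived
this for tree amplitudes whose isovector $t$-channel exchange has Regge intercept
below one. We show in Appendix~A that $X$ and $Y$ are then bounded hermitian
operators on $\ell^2$, with
\begin{equation}\label{eq:alg}
X^2+Y^2=1\,,\qquad XY=YX=0\,.
\end{equation}
In particular $Y^3=Y$ and $\|Y\|\le1$.

\item[iv)] {\em Adler sum rule.} The neutrino sum rule \cite{Adler} holds on a pion,
for the vector and for the axial-vector current, and it is saturated by one-meson
states. We state it in Appendix~C and show there that, for $x=-Q^2<0$,
\begin{equation}\label{eq:adler}
\|\phi_V\|^2+\|\chi_V\|^2\le\frac{F^2}{Q^2}\left[1-G_\pi^2(-Q^2)\right],\qquad
\|\phi_A\|^2+\|\chi_A\|^2\le\frac{F^2}{Q^2}\,.
\end{equation}
Here $G_\pi$ is the electromagnetic form factor of the pion.

\item[v)] {\em Dispersion relations.} One subtraction suffices for $\phi_{J,i}(x)$ and
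$\chi_{J,i}(x)$, and for $H_J(x,y)$ and $E_J(x,y)$ as functions of $y$ at fixed
$x\le0$. Thus each function equals a constant plus the once-subtracted sum over its
poles. We do not assume that any of them vanishes at infinity.
\end{itemize}
The residues at the poles are computed in Appendix~B. If $\Delta$ denotes the
difference between the values at $y$ and at $y'$, condition v) becomes
\begin{align}
\Delta\phi_J&=X\,\Delta\bJ-\Delta\tilde\bJ\,,&
\Delta\chi_J&=Y\,\Delta\bJ\,,\label{eq:dr1}\\
\Delta E_J(x,\cdot)&=\big(\Delta\bJ,\phi_{\tilde J}(x)\big)\,,&
\Delta H_J(x,\cdot)&=\big(\Delta\bJ,\chi_J(x)\big)\,.\label{eq:dr2}
\end{align}
By Eqs.~(\ref{eq:adler}) and (\ref{eq:dr1}), $\phi_J(x)$ and $\chi_J(x)$ belong to
$\ell^2$ for all $x\le0$, including $x=0$. Every sum in
Eqs.~(\ref{eq:dr1},\ref{eq:dr2}) therefore converges absolutely.

\subsection{Solution of the conditions}

Let $y'\to-\infty$ in Eq.~(\ref{eq:dr1}). By Eq.~(\ref{eq:adler}), $\phi_J(y')$ and
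$\chi_J(y')$ tend to zero in norm. Hence, with limits in norm,
\begin{equation}
\phi_J(y)=\lim_{y'\to-\infty}\big(X\Delta\bJ-\Delta\tilde\bJ\big)\,,\qquad
\chi_J(y)=\lim_{y'\to-\infty}Y\Delta\bJ\,.
\end{equation}
Bounded operators commute with these limits, so Eq.~(\ref{eq:alg}) gives
\begin{equation}\label{eq:rel}
Y^2\chi_J=\chi_J\,,\qquad \chi_A=-Y\phi_V\,,\qquad \phi_A=-X\phi_V-Y\chi_V\,.
\end{equation}
The amplitudes of the axial-vector current are thus fixed by those of the vector
current. From now on we write $\phi=\phi_V$ and $\chi=\chi_V$.

Inserting the first relation of Eq.~(\ref{eq:rel}) in Eq.~(\ref{eq:dr2}), we get
\begin{equation}
\Delta H_J(x,\cdot)=\big(\Delta\bJ,Y^2\chi_J(x)\big)
=\big(\Delta\chi_J,Y\chi_J(x)\big)\,.
\end{equation}
Therefore $c(x,y)=H_J(x,y)-(\chi_J(y),Y\chi_J(x))$ does not depend on $y$. Since
$c(x,y)=c(y,x)^*$, it does not depend on $x$ either. It tends to zero for
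$x=y\to-\infty$, by Eqs.~(\ref{eq:ope}) and (\ref{eq:adler}). So $c=0$.

For $K=-E_A-E_V$ we use the third relation of Eq.~(\ref{eq:rel}):
\begin{align}
\Delta K(x,\cdot)&=-\big(\Delta\bA,\phi(x)\big)
 +\big(\Delta\bV,X\phi(x)+Y\chi(x)\big)\nonumber\\
&=\big(\Delta\phi,\phi(x)\big)+\big(\Delta\chi,\chi(x)\big)\,.
\end{align}
The integration constant vanishes by the same argument. Finally we substitute
$\chi_A=-Y\phi$ in $H_A$ and use $Y^3=Y$. The result, for all $x,y\le0$, is
\begin{equation}\label{eq:main}
\boxed{\;\begin{aligned}
H_V(x,y)&=\big(\chi(y),Y\chi(x)\big)\,,\\
H_A(x,y)&=\big(\phi(y),Y\phi(x)\big)\,,\\
K(x,y)&=\big(\chi(y),\chi(x)\big)+\big(\phi(y),\phi(x)\big)\,.
\end{aligned}\;}
\end{equation}
Because $1\pm Y\ge0$, the four kernels $K\pm H_V\pm H_A$ are positive
semidefinite.

\section{Bounds on the form factors}

\subsection{The form factor $R$ and the anomaly}

Set $x=y=-Q^2$ in Eq.~(\ref{eq:main}), and use $\|Y\|\le1$ and
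Eq.~(\ref{eq:adler}). For every $Q^2>0$ we obtain
\begin{equation}\label{eq:chain}
|H_V|+|H_A|\;\le\;K\;\le\;\frac{F^2}{Q^2}\left[1-G_\pi^2(-Q^2)\right].
\end{equation}
By Eq.~(\ref{eq:ope}), all three members behave as $F^2/Q^2$ at large $Q^2$.
Neither inequality can therefore be improved by a constant factor. The known first
correction to $H_V$ is a factor $1-\alpha_S/\pi$ \cite{dAC}. It is the same for
$H_A$ by chiral symmetry, and it has the sign that Eq.~(\ref{eq:chain}) requires.

The $\pi^0$ transition form factor is $F_{\pi\gamma^*\gamma^*}=4H_V/(3F)$. Dropping
$H_A$ leaves a relation between two electromagnetic observables:
\begin{equation}
G_\pi^2(-Q^2)+\frac{3Q^2}{4F}\,\big|F_{\pi\gamma^*\gamma^*}(-Q^2,-Q^2)\big|\le1\,.
\end{equation}

At $x=y=0$, Eqs.~(\ref{eq:low}) and (\ref{eq:main}) give
$\|\chi(0)\|^2+\|\phi(0)\|^2=4L_9$. This is the Cabibbo--Radicati sum rule
\cite{CR}, which checks our normalization. The new information is that the
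anomaly bounds each of the two terms from below:
\begin{align}
\frac{N_C}{16\pi^2}&\le\|\chi(0)\|^2\le S_V\equiv4L_9-\frac{N_C}{48\pi^2}\,,
 \nonumber\\
\frac{N_C}{48\pi^2}&\le\|\phi(0)\|^2\le S_A\equiv4L_9-\frac{N_C}{16\pi^2}\,.
 \label{eq:window}
\end{align}
Adding the two lower bounds and using Eq.~(\ref{eq:ff}), we arrive at
\begin{equation}\label{eq:bound}
\boxed{\;L_9\ge\frac{N_C}{48\pi^2}\,,\qquad
\langle r_\pi^2\rangle\ge\frac{N_C}{4\pi^2F^2}\,,\qquad R\ge2F_V(0)\,.\;}
\end{equation}

\subsection{Vector form factor}

The Schwarz inequality applied to $H_V(0,-Q^2)$ in Eq.~(\ref{eq:main}) gives
\begin{equation}\label{eq:FVhigh}
|F_V(-Q^2)|\le\frac{\kappa}{3}\,\sqrt{S_V}\;\frac{F}{Q}\,.
\end{equation}
So $F_V$ vanishes at large spacelike momentum. The same argument shows that
$H_A(0,-Q^2)\to0$.

Now keep any finite set ${\cal K}$ of nonets. Equation~(\ref{eq:dr2}) at $x=y'=0$
reads
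\begin{equation}\label{eq:FV}
F_V(q^2)=F_V(0)+\frac{\kappa}{3}\,q^2\left[\,\sum_{i\in{\cal K}}
\frac{F_i^V\chi_i(0)}{m_i(m_i^2-q^2)}+\delta_V(q^2)\right],
\end{equation}
where $\delta_V$ is the same sum over the omitted nonets. The Schwarz inequality
and Eq.~(\ref{eq:window}) give, for any $q^2$ away from the poles,
\begin{equation}\label{eq:dV}
|\delta_V(q^2)|^2\le\Big(S_V-\sum_{i\in{\cal K}}|\chi_i(0)|^2\Big)
\sum_{i\notin{\cal K}}\frac{(F_i^V)^2}{m_i^2\,|m_i^2-q^2|^2}\,.
\end{equation}
The last factor is a convergent moment of the vector spectral function. No
coupling of an omitted meson to the pion is needed.

\subsection{Axial-vector form factor}

In the same way we find
\begin{gather}
F_A(q^2)=F_A(0)-\kappa\,q^2\left[\,\sum_{i\in{\cal K}}
\frac{F_i^A\phi_i(0)}{m_i(m_i^2-q^2)}+\delta_A(q^2)\right],\label{eq:FA}\\
|\delta_A(q^2)|^2\le\Big(S_A-\sum_{i\in{\cal K}}|\phi_i(0)|^2\Big)
\sum_{i\notin{\cal K}}\frac{(F_i^A)^2}{m_i^2\,|m_i^2-q^2|^2}\,.\label{eq:dA}
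\end{gather}
The Cabibbo--Radicati sum rule alone would give Eq.~(\ref{eq:dA}) with $4L_9$ in
place of $S_A$. With physical inputs the anomaly removes about $60\%$ of that
amount.

For the high-energy behaviour, note that Eq.~(\ref{eq:EK}) implies
\begin{equation}
E_A(x,y)-E_V(y,x)=\frac{D(y)-D(x)}{y-x}\,,\qquad
E_V(y,y)=-\frac{K(y,y)+D'(y)}{2}\,.
\end{equation}
We use Eq.~(\ref{eq:dr2}) to pass from $E_V(y,0)$ to $E_V(y,y)$, and obtain
\begin{equation}
E_A(0,y)=\frac{D(y)-F^2}{y}-\frac{K(y,y)+D'(y)}{2}
+\big(\bV(0)-\bV(y),\phi_A(y)\big)\,.
\end{equation}
At $y=-Q^2\to-\infty$ the first two terms are ${\cal O}(1/Q^2)$. The third is
controlled by Eqs.~(\ref{eq:log}) and (\ref{eq:adler}). Hence
\begin{equation}\label{eq:FAhigh}
F_A(-Q^2)={\cal O}\big(\sqrt{\ln Q^2}\,/\,Q\big)\,.
\end{equation}
The rates in Eqs.~(\ref{eq:FVhigh},\ref{eq:FAhigh}) are slower than the $1/Q^2$ of
collinear factorization, but their derivation does not use factorization.

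We can now see what equality in Eq.~(\ref{eq:bound}) would mean. It requires
$(\phi(0),(1-Y)\phi(0))=0$, so that $Y\phi(0)=\phi(0)$ and $\chi_A(0)=-\phi(0)$. By
Eq.~(\ref{eq:dr2}), $E_A(0,y)+H_A(0,y)$ is then constant. Both terms vanish at
infinity, so $F_A(0)=\kappa H_A(0,0)$. In other words
\begin{equation}\label{eq:equal}
R=2F_V(0)\quad\Longrightarrow\quad F_A(0)=F_V(0)\,,\qquad
L_{10}=-\frac{N_C}{96\pi^2}\,.
\end{equation}
These are exactly the values given by the constituent quark loop \cite{quarkloop},
although no quark model has been used. Whenever $F_A(0)\neq F_V(0)$, as the data
indicate, the inequality is strict.

\subsection{Comparison with earlier constructions}

The $\GF{VAP}$ function of Ref.~\cite{CEEPP}, which Ref.~\cite{MP} adopts, has
$G_\pi(x)=M_V^2/(M_V^2-x)$ and
\begin{equation}
\tau(x,y)=F^2\,\frac{M_V^2M_A^2+\frac12(x-y)(M_V^2+M_A^2-x)}{(M_V^2-x)(M_A^2-y)}\,.
\end{equation}
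On the diagonal this gives
\begin{equation}
K(-Q^2,-Q^2)=\frac{F^2}{Q^2}\left[1-G_\pi^2(-Q^2)\right]
-\frac{F^2Q^2M_V^2\,(M_A^2-M_V^2)}{(M_V^2+Q^2)^2(M_A^2+Q^2)^2}\,.
\end{equation}
It satisfies the second inequality in Eq.~(\ref{eq:chain}), and saturates it at both
ends. Since $L_9=F^2/(2M_V^2)$ in this model, Eq.~(\ref{eq:bound}) becomes
$M_V^2\le24\pi^2F^2/N_C\simeq(0.82\ \mbox{GeV})^2$, which the $\rho(770)$ fulfils.

Away from the diagonal the model violates positivity. It has
$K(-Q^2,0)\to F^2/(2M_A^2)$, whereas Eq.~(\ref{eq:main}) requires
$K(-Q^2,0)^2\le4L_9F^2/Q^2$. Conflicts of this kind are expected for any finite
spectrum \cite{BGLP}.

Infinite towers of spin-one mesons do not by themselves guarantee
Eq.~(\ref{eq:bound}). In the holographic model of Ref.~\cite{HS}, with the gauge
coupling matched to the perturbative two-point functions,
\begin{equation}
L_9=\frac{N_C}{48\pi^2}\int_0^1\frac{dz}{z}\left[1-(1-z^2)^2\right]
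=\frac{N_C}{64\pi^2}\,,
\end{equation}
which lies below the bound.

\section{Theory versus Experiment}

The inequalities above hold for $N_C\to\infty$ in the chiral limit. In this section
we insert physical values, so the numbers are subject to $1/N_C$ and quark-mass
corrections that we do not estimate. We take $F=92.4$~MeV and $M_\pi=139.6$~MeV.

For $N_C=3$, Eq.~(\ref{eq:bound}) reads
\begin{equation}
R\ge0.054\,,\qquad \langle r_\pi^2\rangle^{1/2}\ge0.59\ \mbox{fm}\,,\qquad
L_9\ge6.3\times10^{-3}\,.
\end{equation}
The measured values are $R=0.059^{+0.009}_{-0.008}$ and
$\langle r_\pi^2\rangle^{1/2}=0.659(4)$~fm \cite{PDG}. The renormalized coupling
$L_9^r(M_\rho)$ is $6.9(7)\times10^{-3}$ at one loop \cite{GL} and
$5.9(4)\times10^{-3}$ at two loops \cite{BT}. It changes by $1.1\times10^{-3}$
between the scales $0.5$ and $1$~GeV, an effect that is subleading in $1/N_C$.
Within this accuracy QCD lies close to the bound.

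For the remaining estimates we use
$4L_9=F^2\langle r_\pi^2\rangle/3=0.0317$, which is the largest of these values and
gives the weakest upper limits. Equation~(\ref{eq:window}) becomes
\begin{equation}
0.0190\le\|\chi(0)\|^2\le0.0254\,,\qquad 0.0063\le\|\phi(0)\|^2\le0.0127\,.
\end{equation}
Each term in these norms is a radiative width. By charge conjugation, $\phi$ is
supported on the $C=+$ nonets and $\chi$ on the $C=-$ nonets. For $C=+$,
Eq.~(\ref{eq:phipsi}) gives
\begin{equation}
\Gamma(i^+\to\pi^+\gamma)=\frac{4\alpha\,k^3}{(2s_i+1)F^2}\,|\phi_i(0)|^2\,,
\end{equation}
where $k$ is the photon energy. For $C=-$ the same formula with $\chi_i(0)$ gives the
width of the non-strange isoscalar into $\pi^0\gamma$, which is nine times that of
the isovector.

The widths of the $\omega$ and the $b_1$, $0.725$ and $0.23(6)$~MeV \cite{PDG},
contribute $0.0116$ and $0.008(2)$ to $\|\chi(0)\|^2$. Those of the $a_1$ and the
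$a_2$, $0.64(25)$~MeV \cite{Zielinski} and $0.31(3)$~MeV \cite{PDG}, contribute
$0.0025(10)$ and $0.0016$ to $\|\phi(0)\|^2$. Both partial sums respect the upper
limits, and the first already reaches the lower one.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & $\lambda_V$ & $\lambda_A$\\
\hline
Experiment \cite{PIBETA} & $0.10(6)$ & not measured\\
Lattice \cite{Rome} & $0.011(12)$ & $-0.03(5)$\\
Dispersion relations \cite{disp} & $0.034(1)$ & --\\
Cut spectrum \cite{MP} & $0.041^{+0.004}_{-0.007}$ & $0.0197(19)$\\
\hline
Upper limit on $|\lambda_J|$, no radiative width used & $0.055$ & $0.077$\\
Modulus of the lightest-pole term & $0.037$ & $0.032(6)$\\
Upper limit on the sum of all other poles & $0.006$ & $0.023$\\
\hline
\end{tabular}
\caption{Slopes defined by $F_J(q^2)=F_J(0)[1+\lambda_Jq^2/M_\pi^2+\dots]$. The
lattice and dispersive results have been converted to this definition. The vector
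slope of Ref.~\cite{MP} includes a chiral loop. The last three rows follow from
Eqs.~(\ref{eq:FV})--(\ref{eq:dA}).}
\label{tab:slopes}
\end{table}

The slopes also require the spectral moments in Eqs.~(\ref{eq:dV},\ref{eq:dA}).
We estimate them with one narrow resonance plus a perturbative continuum. For the
$\rho$ we take $m=0.775$~GeV and $F^V=0.156$~GeV. For the $a_1$ we take
$m=1.23$~GeV and $F^A=0.168$~GeV \cite{Yang}. The continuum has density
$N_C(1+\alpha_S/\pi)/(24\pi^2)\simeq0.0139$ and starts at the duality thresholds,
$1.75$ and $2.64$~GeV$^2$ respectively. The resonance and continuum parts of
$\sum_i(F_i^J)^2/m_i^6$ are then $0.112+0.0023$ for $J=V$ and $0.0082+0.0010$ for
$J=A$, in GeV$^{-4}$. With $F_A(0)=0.0117$ \cite{PIBETA} we obtain
Table~\ref{tab:slopes}.

In the vector channel the excited states together can shift the slope by at most
about $15\%$, and the dispersive value falls in the allowed range. In the
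axial-vector channel they can matter much more. The value of Ref.~\cite{MP} is
allowed. A vanishing slope would require $\Gamma(a_1\to\pi\gamma)<0.36$~MeV, which is
only about one standard deviation below the measurement. Our bounds therefore do
not yet decide between the two, and a better value of this width would be needed.

\section{Conclusions}

We have replaced the cut in the large-$N_C$ spectrum by two current-algebra sum
rules and by once-subtracted dispersion relations. These are standard assumptions,
but we have not derived them from the QCD Lagrangian. Under them, the Green
functions that govern the radiative pion decay obey the common representation in
Eq.~(\ref{eq:main}).

Its main consequence is that the anomaly sets a lower limit on the size of the
pion, or equivalently that $R\ge2F_V(0)$. The data lie close to this limit.
Equality would force $F_A(0)=F_V(0)$, so the constituent quark loop gives the
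extremal values of $L_9$ and $L_{10}$. The representation also implies that both
form factors vanish at large spacelike momentum, and it provides every finite sum
of resonances with an error bound. It limits the axial-vector slope but does not
fix its value or its sign.

\appendix
\numberwithin{equation}{section}

\section{Algebra of the axial couplings}

Represent the flavour of a meson by a $3\times3$ matrix $\Phi$, with squared norm
$2\,{\rm tr}\,\Phi^\dagger\Phi$. We have $[t^c,t^a]=if^{cab}t^b$ and
$\{t^c,t^a\}=d^{cab}t^b$, with $b=0,\dots,8$. The Zweig rule allows only these two
structures in Eq.~(\ref{eq:Xc}), which becomes
\begin{equation}
{\cal X}^c\,\Phi=\sigma\,t^c\Phi-\bar\sigma\,\Phi\,t^c\,,\qquad
\sigma=X+Y\,,\quad\bar\sigma=X-Y\,.
\end{equation}
The matrices $\sigma$ and $\bar\sigma$ act on the index $i$. They are hermitian
because ${\cal X}^c$ is.

Let $e_{kl}$ be the matrix units. The combinations
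${\cal X}^\pm={\cal X}^1\pm i{\cal X}^2$ correspond to $t^c\to e_{12}$ and $e_{21}$.
Condition iii) says that $[{\cal X}^+,{\cal X}^-]\Phi=[e_{11}-e_{22},\Phi]$. Three
choices of $\Phi$ give
\begin{align}
\Phi=e_{13}:&\qquad \sigma^2\,e_{13}=e_{13}\,,\nonumber\\
\Phi=e_{31}:&\qquad -\bar\sigma^2\,e_{31}=-e_{31}\,,\\
\Phi=e_{22}:&\qquad -[\sigma,\bar\sigma]\,e_{11}
 +(\bar\sigma^2-\sigma^2)\,e_{22}=0\,.\nonumber
\end{align}
By the first two lines, $\sigma$ and $\bar\sigma$ have orthonormal columns. They
therefore define bounded hermitian operators on $\ell^2$, with
$\sigma^2=\bar\sigma^2=1$. By the third line they commute. Substituting
$X=(\sigma+\bar\sigma)/2$ and $Y=(\sigma-\bar\sigma)/2$ gives Eq.~(\ref{eq:alg}).

\section{Ward identity and residues}

\paragraph{One current.} Consider
\begin{equation}
G^\mu=\int d^4z\;e^{-ir\cdot z}\,
\langle i,b|T\{A^{c\mu}(z)\,\epsilon\cdot J^a(0)\}|0\rangle\,.
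\end{equation}
Current conservation and $[Q_5^c,J^a]=if^{cab}\tilde J^b$ give
$ir_\mu G^\mu=if^{cab}F_i^{\tilde J}m_i$. Separate the pion pole,
\begin{equation}
G^\mu=\frac{Fr^\mu}{r^2}\,\langle i,b|\epsilon\cdot J^a|\pi^c(r)\rangle
+\bar G^\mu\,,
\end{equation}
insert this in the Ward identity, and take $r=(m_i^2-x)n$. Comparison with
Eq.~(\ref{eq:phipsi}) yields the exact relation
\begin{equation}\label{eq:ward}
if^{cab}\phi_{J,i}(x)+d^{cab}\chi_{J,i}(x)=i\,n\cdot\bar G
-if^{cab}\,\tilde\bJ_i(x)\,.
\end{equation}
The separation of the pole is ambiguous only by terms proportional to $r^\mu$, and
these drop out because $n\cdot r=0$.

The singularities of $\bar G$ in $x$ come from the mesons $j$ created by
$\epsilon\cdot J^a$. Goldstone bosons are not among them, because
$\epsilon\cdot P(x)=0$. With the propagator $i/(x-m_j^2)$, the meson $j$ contributes
the pole term $({\cal X}^c)_{ib,ja}\,\bJ_j(x)$ to $i\,n\cdot\bar G$. We now separate
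the two flavour structures in Eq.~(\ref{eq:ward}) and apply condition v). This
gives Eq.~(\ref{eq:dr1}).

\paragraph{Two currents.} For $r=(y-x)n$ define
\begin{equation}
{\cal T}^{J'J}=F\int d^4z\;e^{iP(y)\cdot z}\,
\langle0|T\{\epsilon^*\!\cdot J'^{\,b}(z)\;\epsilon\cdot J^a(0)\}|\pi^c(r)\rangle\,.
\end{equation}
Up to one common factor, these amplitudes are the pion-pole residues of
Eq.~(\ref{eq:GF}) contracted with the polarizations. In $\GF{VAP}$ only the
$g_{\mu\nu}$ terms survive, with $p\cdot q=-(x+y)/2$. In $\GF{JJP}$ the Levi-Civita
tensor gives $\pm i(y-x)/2$, according to the handedness of $\epsilon$. For one of
the two handednesses, which we adopt,
\begin{equation}\label{eq:T}
{\cal T}^{JJ}=d^{cab}(y-x)H_J(x,y)\,,\qquad
{\cal T}^{AV}=if^{cab}\tau(x,y)\,,\qquad
{\cal T}^{VA}=-if^{cab}\tau(y,x)\,.
\end{equation}
The common factor has been fixed by the soft-pion theorem. Write
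\begin{equation}
i\int d^4z\,e^{ip\cdot z}\langle0|T\{J^a_\mu(z)J^b_\nu(0)\}|0\rangle
=\delta^{ab}(p_\mu p_\nu-p^2g_{\mu\nu})\Pi_J(p^2)\,.
\end{equation}
At $r=0$ the Ward identity used above gives
${\cal T}^{AV}=-if^{cba}x\Pi_V-if^{cab}x\Pi_A$. Thus $D(x)=x[\Pi_V(x)-\Pi_A(x)]$.
The pion pole of $\Pi_A$ gives $D(0)=F^2$, in agreement with Eq.~(\ref{eq:Htau}).

At fixed $x$, the meson $i$ contributes to ${\cal T}^{J'J}$ the pole term
\begin{equation}
\bJ'_i(y)\,(m_i^2-x)\left[\,if^{cab}\phi_{J,i}(x)+d^{cab}\chi_{J,i}(x)\right].
\end{equation}
We divide by $y-x$ and use Eqs.~(\ref{eq:EK}) and (\ref{eq:T}). The pole terms of
$H_J$ are $\bJ_i(y)\chi_{J,i}(x)$, and those of $E_J$ are
$\bJ_i(y)\phi_{\tilde J,i}(x)$. Neither function is singular at $y=x$. Condition v)
then gives Eq.~(\ref{eq:dr2}).

\section{Norms from the Adler sum rule}

Let the current $J_\mu=\bar d\gamma_\mu u$ or $\bar d\gamma_\mu\gamma_5u$, with
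momentum $p$ and $p^2=-Q^2$, act on a $\pi^+$ of momentum $r$. Put $s=(p+r)^2$ and
$\tilde r=r-(r\cdot p/p^2)\,p$. Both currents are conserved, so the sum over all
one-meson states $h$ has the form
\begin{equation}
W_{\mu\nu}=\sum_h\delta(s-m_h^2)\langle\pi^+|J^\dagger_\mu|h\rangle
\langle h|J_\nu|\pi^+\rangle
=\Big(\frac{p_\mu p_\nu}{p^2}-g_{\mu\nu}\Big)W_1+4\,\tilde r_\mu\tilde r_\nu W_2\,.
\end{equation}
Adler's sum rule \cite{Adler} states that, for every $Q^2>0$,
\begin{equation}
\int ds\,\big[W_2-\overline W_2\big]=2\,,
\end{equation}
where $\overline W_2$ refers to the conjugate current. That current produces
isospin two, and there are no such mesons at large $N_C$. Hence $\overline W_2=0$.
The $\pi^0$ contributes $2G_\pi^2(-Q^2)\delta(s)$ to $W_2$ for the vector current,
and nothing for the axial-vector current.

The form $W_{\mu\nu}$ is positive semidefinite. Contracting it twice with
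$\tilde r$, for which $\tilde r^2=(s+Q^2)^2/(4Q^2)$, gives
\begin{equation}
W_2\ge\frac{Q^2}{(s+Q^2)^2}\,W_1\,.
\end{equation}
To find $W_1=\epsilon^{*\mu}\epsilon^\nu W_{\mu\nu}$ we use Eq.~(\ref{eq:phipsi}).
The pion has flavour matrix $e_{12}/\sqrt2$ and the current has $e_{21}$. Their
commutator and anticommutator are $(e_{11}\mp e_{22})/\sqrt2$. These are orthogonal,
and each has squared norm $2$. Therefore
\begin{equation}
W_1=\frac{2}{F^2}\sum_i\delta(s-m_i^2)\,(m_i^2+Q^2)^2
\left(|\phi_{J,i}|^2+|\chi_{J,i}|^2\right).
\end{equation}
The last three equations together give Eq.~(\ref{eq:adler}).

\end{document}
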